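\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\rs}{_{\mathrm s}}
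\newcommand{\rc}{_{\mathrm c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Controlled equilibrium selection]{A short proof of controlled equilibrium selection under small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 93E20; secondary 60J60, 37D15}
\keywords{Controlled diffusion, equilibrium selection, small noise, ergodic control, subsolutions}

\begin{abstract}
A flow with finitely many hyperbolic equilibria is perturbed by noise of size $\eps^\nu$ and steered by a control that enters with a factor $\eps$, the aim being to minimize a long run average cost. Arapostathis, Biswas and Borkar located the optimal stationary distribution as $\eps\to0$ in the regimes $\nu<1$, $\nu=1$ and $\nu>1$, and estimated the optimal value and the control effort. We give a short proof of their theorem. The lower bounds come from inserting two test functions into the stationarity equation, and no Bellman equation, elliptic estimate or blow-up limit is needed. We also show that one inclusion in the original statement is false for $\nu\ge2$, and we prove the selection rule that replaces it.
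\end{abstract}

\maketitle

\section{Introduction}

A flow with several equilibria has many invariant measures, and a small noise selects among them \cite{FW}. If a controller may also alter the drift at a price, the outcome depends on the relative strength of noise and control. Arapostathis, Biswas and Borkar \cite{ABB} found three regimes, each with its own selection rule. This note gives an elementary proof of their main result, \cite[Theorem~1.11]{ABB}, including the rates.

\subsection{The model}
The state obeys
\begin{equation}\label{sde}
\D X_t=\bigl(m(X_t)+\eps U_t\bigr)\,\D t+\eps^\nu\,\D W_t ,
\end{equation}
where $W$ is a Brownian motion in $\Rd$, $\eps\in(0,1)$ and $\nu>0$. The nonanticipative control $U$ is chosen to minimize
\begin{equation}\label{cost}
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\Bigl(\ell(X_t)+\tfrac12|U_t|^2\Bigr)\,\D t .
\end{equation}
The penalty $\ell\ge0$ is smooth and Lipschitz, and tends to infinity with $|x|$. The vector field $m$ is smooth, and it is bounded together with its derivatives.

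The proof in \cite{ABB} starts from an energy function in the sense of Smale and Meyer \cite{Smale,Meyer}, built with a sign condition on its Laplacian. For $\nu\ge1$ it goes on to rescale the Bellman equation at each equilibrium. Gradient estimates and the Harnack inequality give a limit, which is identified through a singular linear-quadratic problem and the criticality theory of ergodic Bellman equations. I know of no other proof of the whole theorem.

Parts of it have analogues in spectral theory, because a logarithmic transformation turns the Bellman equation into a principal eigenvalue problem. On compact manifolds and bounded domains, the limit of the eigenvalue in the scaling $\nu=1$ is due to Kifer \cite{K80,K90}. Related results are in \cite{HK,PR}, in \cite{AIPS} for viscous Hamilton--Jacobi equations, in \cite{DM} for gradient fields, and in \cite{Kor} on the circle. The large drift limit, which corresponds to $\nu<1$, is treated in the plane in \cite{LLZ} by means of supersolutions.

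Our proof rests on two inequalities that hold for every stationary control, optimal or not. The first bounds the mean square distance to the equilibria by the control effort. The second gives the effort needed to stay near unstable equilibria, with the sharp constant and an explicit error. Comparison with two simple feedback controls then settles all three regimes.

Several ingredients are borrowed. Lemma~\ref{L-dual} is the easy half of the Donsker--Varadhan formula \cite{DV}, and Lemma~\ref{L-Conley} is a case of Conley's construction of Lyapunov functions \cite{Conley}. Smooth subsolutions near hyperbolic sets are familiar in weak KAM theory \cite{Bernard}. The use of an energy function as a test function, the role of the Riccati equation, and the comparison controls (up to a smoothing) come from \cite{ABB}. The step that replaces the blow-up analysis is the explicit test function of Section~\ref{S3}.

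\subsubsection{Assumptions on the vector field}
Let $\phi_t$ be the flow of $m$. We work under the hypothesis of \cite{ABB}.

\begin{hypothesis}\label{H}\leavevmode
\begin{enumerate}
\item The non-wandering set of $\phi_t$ is a finite set $\cS$ of hyperbolic equilibria.
\item Their stable and unstable manifolds meet transversally.
\item There is a smooth $\cV\ge0$ with Lipschitz gradient such that, outside a bounded open set containing $\cS$, we have $c_1|x|^2\le\cV\le c_2(1+|x|^2)$ and $\ip{m}{\nabla\cV}<-\gamma|x|$, with $c_1,c_2,\gamma>0$.
\end{enumerate}
\end{hypothesis}

The rest of this section contains the statements and two basic lemmas. Sections~\ref{S2} and~\ref{S3} prove the two inequalities, and Section~\ref{S4} deduces the main theorem. Section~\ref{S5} treats the correction for $\nu\ge2$. The appendix contains a matrix computation.

\subsection{Notation}
Throughout,
\[
\sigma:=\eps^\nu,\qquad \delta(x):=1\wedge\dist(x,\cS).
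\]
Positive constants $c$, $C$, and those implicit in $O(\cdot)$, may depend on $m$, $\ell$ and $\nu$, but not on $\eps$, $x$ or the control. We partition $\Rd$ into Borel cells $\cC_z$, $z\in\cS$, by assigning each point to a nearest equilibrium.

For $z\in\cS$, let $M_z:=Dm(z)$, and let $\Lambda_z$ be the sum of the eigenvalues of $M_z$ with positive real part. The index $\ind z$ is the number of these eigenvalues. The set of stable equilibria is $\cS\rs=\{z:\Lambda_z=0\}$. When $z$ is fixed we put $y:=x-z$ and often drop the subscript $z$. For all $y\in\Rd$,
\begin{equation}\label{Taylor}
e(y):=m(z+y)-My=O(|y|^2),\qquad
\ell(z+y)=\ell(z)+\ip{\nabla\ell(z)}{y}+O(|y|^2).
\end{equation}

\subsection{The optimal stationary distribution}
A \emph{stationary pair} $(\eta,v)$ consists of a probability measure $\eta$ on $\Rd$ and a vector field $v\in L^2(\eta)$ such that
\begin{equation}\label{stat}
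\int\Bigl(\tfrac{\sigma^2}{2}\Delta f+\ip{m+\eps v}{\nabla f}\Bigr)\,\D\eta=0
\qquad\forall\,f\in C_c^\infty(\Rd).
\end{equation}
By It\^o's formula, this holds if $\eta$ is invariant for \eqref{sde} under $U_t=v(X_t)$. To such a pair we attach the numbers
\begin{gather*}
\sG:=\frac12\int|v|^2\,\D\eta,\qquad \sD:=\int\delta^2\,\D\eta,\qquad p_z:=\eta(\cC_z),\\
\bar\ell:=\sum_{z\in\cS}p_z\,\ell(z),\qquad \bar\Lambda:=\sum_{z\in\cS}p_z\Lambda_z .
\end{gather*}
Its \emph{effort} is $\sG$ and its \emph{cost} is $\int\ell\,\D\eta+\sG$.

The theorem concerns the pair $(\eta^\eps_*,v^\eps_*)$ of least cost, its cost $\beta^\eps_*$ and its effort $\sG^\eps_*$. These objects are introduced in \cite[Section~1.3]{ABB}, where the pair is shown to be unique and $\beta^\eps_*$ is identified with the infimum of \eqref{cost}. Our proof uses only that the pair minimizes the cost, and it applies to any minimizer.

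Define
\[
H(x,\xi):=\ip{m(x)}{\xi}-\tfrac12|\xi|^2,\qquad
\cH[f]:=\tfrac{\sigma^2}{2}\Delta f+H(\,\cdot\,,\nabla f).
\]

\begin{lemma}\label{L-dual}
If $f\in C^2(\Rd)$ has bounded first and second derivatives, then every stationary pair satisfies
$\int\cH[f]\,\D\eta\le\eps^2\sG$.
\end{lemma}

\begin{proof}
Mollification extends \eqref{stat} to $C^2_c(\Rd)$. Apply it to $f(x)\chi(x/n)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The first and second derivatives of these functions are bounded uniformly in $n$, so \eqref{stat} holds for $f$ by dominated convergence. Now use $-\ip{\eps v}{\nabla f}\le\frac{\eps^2}2|v|^2+\frac12|\nabla f|^2$.
\end{proof}

\subsection{Main results}

\begin{definition}
A compact set is \emph{stochastically stable} if each of its open neighborhoods has $\eta^\eps_*$-measure tending to $1$ as $\eps\to0$. The intersection of all such sets is denoted by $\fS$. We also put
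\[
\fJ:=\min_{z\in\cS}\ell(z),\qquad
\fJ\rs:=\min_{z\in\cS\rs}\ell(z),\qquad
\fJ\rc:=\min_{z\in\cS}\bigl(\ell(z)+\Lambda_z\bigr),
\]
and write $\cZ$, $\cZ\rs$, $\cZ\rc$ for the respective sets of minimizers. Finally, $\widetilde\fJ:=\min_{z\in\cZ}\Lambda_z$, with set of minimizers $\widetilde\cZ\subset\cZ$.
\end{definition}

\begin{theorem}\label{T-main}
Under Hypothesis~\ref{H} we have $\fS\subset\cS$, and the following hold, the estimates being valid for all small $\eps$.
\begin{enumerate}
\item[(i)] If $\nu>1$, then $\fS\subset\cZ$, and $\fS\subset\widetilde\cZ$ when $\nu<2$. Moreover,
\[
-C\eps^{\nu\wedge2}\le\beta^\eps_*-\fJ\le\eps^{2\nu-2}\,\widetilde\fJ+C\eps^{2\nu}.
\]
If $\fJ=\fJ\rs$, then $\widetilde\fJ=0$ and $\sG^\eps_*\le C\eps^{\nu\wedge2}$. If $\fJ<\fJ\rs$, then $\sG^\eps_*\le C\eps^{(2\nu-2)\wedge2}$.
\item[(ii)] If $\nu<1$, then $\fS\subset\cZ\rs$, $\sG^\eps_*\le C\eps^\nu$, and
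\[
-C\eps^\nu\le\beta^\eps_*-\fJ\rs\le C\eps^{2\nu}.
\]
\item[(iii)] If $\nu=1$, then $\fS\subset\cZ\rc$ and
\[
-C\eps\le\beta^\eps_*-\fJ\rc\le C\eps^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T-main} is slightly stronger than \cite[Theorem~1.11]{ABB} in two places. The upper bound in (ii) is $O(\eps^{\nu\vee(4\nu-2)})$ there, and the lower bound in (iii) is given there only when $\fJ\rc=\fJ\rs$.

Exactly one assertion of that theorem is omitted, namely $\fS\subset\widetilde\cZ$ for $\nu\ge2$. The argument for this inclusion in \cite[Theorem~5.7]{ABB} assumes $\nu<2$, and Example~\ref{Ex} shows that it fails for every $\nu\ge2$. The correct rule in that range is the following.
\end{remark}

\begin{theorem}\label{T-two}
Assume Hypothesis~\ref{H} and $\nu\ge2$. Put $\iota:=1$ if $\nu=2$ and $\iota:=0$ if $\nu>2$, and let
$\Gamma_z:=\frac12\bigl|(M_z\T)^{-1}\nabla\ell(z)\bigr|^2$. Then
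\[
\beta^\eps_*=\fJ+\eps^2\min_{z\in\cZ}\,(\iota\Lambda_z-\Gamma_z)+o(\eps^2),
\]
and every point of $\fS$ belongs to $\cZ$ and attains this minimum.
\end{theorem}

\begin{example}\label{Ex}
Let $d=1$ and $m(x)=(x-x^3)(1+x^2)^{-3/2}$. Hypothesis~\ref{H} holds with $\cV=x^2$. The equilibria $\pm1$ are stable, and $\Lambda_0=m'(0)=1$. Take any penalty with
\[
\ell(0)=\ell(\pm1)=1,\qquad \ell'(\pm1)=0,\qquad \ell'(0)=2 .
\]
Then $\cZ=\cS$ and $\widetilde\cZ=\{-1,1\}$. However, $\iota\Lambda_z-\Gamma_z$ vanishes at $\pm1$ and equals $\iota-2<0$ at $0$. Hence $\fS=\{0\}$ for every $\nu\ge2$.
\end{example}

\subsection{A property of the Riccati equation}
We need some standard linear algebra (compare \cite{Willems} and \cite[Theorem~1.18]{ABB}). A proof is in Appendix~\ref{App}. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

\begin{lemma}\label{L-Ric}
For each $z\in\cS$ there is a symmetric matrix $Q$ such that $A:=M-Q$ is Hurwitz and
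\begin{equation}\label{Ric}
M\T Q+QM=Q^2,\qquad \trace Q=2\Lambda_z .
\end{equation}
It is zero if $z$ is stable. Let $R$ and $\Sigma$ be the positive definite solutions of
\[
A\T R+RA=-I,\qquad A\Sigma+\Sigma A\T=-I .
\]
Then $\trace(Q\Sigma Q)=2\Lambda_z$. Moreover, $M\T P+PM$ is positive definite for $P:=Q-tR$ and small $t>0$.
\end{lemma}

\section{Energy functions and concentration}\label{S2}

We first record three consequences of Hypothesis~\ref{H}. Large sublevel sets of $\cV$ are compact and forward invariant, so bounded sets have bounded forward orbits. A bounded half-orbit converges to an equilibrium, since its limit set is connected and non-wandering. In particular the stable manifolds cover $\Rd$, so $\cS\rs\ne\varnothing$. Lastly, if a nonconstant orbit runs from $z'$ to $z$, then $\ind z'>\ind z$. Indeed, along this orbit the tangent spaces of the unstable manifold of $z'$ and the stable manifold of $z$ meet in dimension $\ind z'-\ind z$, and both contain $m\ne0$.

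\begin{lemma}\label{L-Conley}
For each $x_0\notin\cS$ there is $G\in C_c^\infty(\Rd)$, locally constant near $\cS$, such that $\ip{m}{\nabla G}\ge0$ everywhere, with strict inequality at $x_0$.
\end{lemma}

\begin{proof}
Let $k$ be the index of the forward limit of $x_0$, and $\cS_k$ the set of equilibria of index at most $k$. Let $O_n$ be the forward orbit of the open $1/n$-neighborhood of $\cS_k$. These sets are open, bounded and forward invariant. Given $s>0$ and $n$, we have $\phi_{-s}(O_{n'})\subset O_n$ for large $n'$, because $\cS_k$ consists of fixed points. Thus $Y:=\bigcap_n\overline{O}_n$ is compact and invariant in both time directions. Following orbits backward, we see that
\begin{equation}\label{up}
\text{if $w\in Y\setminus\cS$ and $\phi_t(w)\to z$, then $Y$ contains an equilibrium of index $>\ind z$.}
\end{equation}

We claim that $Y\cap\cS=\cS_k$. If not, take $z\in Y\cap\cS$ of maximal index, so that $z\notin\cS_k$, and a closed ball $B$ centered at $z$ with $B\cap\cS=\{z\}$. For large $n$ there are orbit segments in $O_n$ which start outside $B$ and whose endpoints tend to $z$. Let $w_n$ be the last point of the $n$th segment on $\partial B$. The remaining time along the segment tends to infinity, since $z$ is a fixed point. Hence a limit point $w\in Y\cap\partial B$ of $(w_n)$ has its forward orbit in $B$, and so $\phi_t(w)\to z$. Now \eqref{up} contradicts maximality, and the claim follows. By \eqref{up} again, $x_0\notin Y$.

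Fix $n$ such that $\overline O_n$ misses the finite set $\{x_0\}\cup(\cS\setminus\cS_k)$. Choose a smooth $g\ge0$ that vanishes on $O_n$, and equals $1$ on this finite set and outside a compact set. Put
\[
\tau(x):=\int_0^\infty g(\phi_t(x))\,\D t\in[0,\infty].
\]
If the forward limit of $x$ is in $\cS_k$, then all nearby orbits enter $O_n$ by a common time. So $\tau$ is smooth near $x$, and $\ip{m}{\nabla\tau}=-g$ there. Otherwise $\tau(x)=\infty$, and $\tau(x')\to\infty$ as $x'\to x$ by Fatou's lemma. Also $\tau(x)\to\infty$ as $|x|\to\infty$, since $m$ is bounded. Therefore $G:=\psi(\tau)$ has the required properties if $\psi$ is smooth and nonincreasing, vanishes for large arguments, and satisfies $\psi'(\tau(x_0))<0$.
\end{proof}

\begin{proposition}\label{P-conc}
Every stationary pair satisfies $\sD\le C(\sigma^2+\eps^2\sG)$.
\end{proposition}

\begin{proof}
Let $F_0$ be a smooth function equal to $\frac12\ip{y}{P_zy}$ near each $z\in\cS$, and to $-\sqrt{1+\cV}$ outside a ball. By Lemma~\ref{L-Ric} and Hypothesis~\ref{H}\,(3), its first and second derivatives are bounded, and $\ip{m}{\nabla F_0}\ge c\delta^2$ outside some compact set $K$ disjoint from $\cS$. By compactness, a finite sum $G$ of functions from Lemma~\ref{L-Conley} has $\ip{m}{\nabla G}>0$ on $K$. For large $N$, the function $F:=F_0+NG$ therefore satisfies
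\[
\ip{m}{\nabla F}\ge c\delta^2,\qquad|\nabla F|\le C\delta,\qquad|\Delta F|\le C
\qquad\text{on }\Rd .
\]
For a small fixed $a>0$ this gives $\cH[aF]\ge c\delta^2-C\sigma^2$. Apply Lemma~\ref{L-dual}.
\end{proof}

\section{The effort needed at unstable equilibria}\label{S3}

If $m$ were linear, \eqref{Ric} would give $\cH[\frac12\ip{y}{Qy}]=\sigma^2\Lambda_z$. We have to localize this identity. A plain cutoff makes an error of order one on an annulus whose mass may be of order $\sigma^2$, which is as large as the term we are after. We therefore flatten the function to height $\sigma$ before cutting it off. Flattening preserves the inequality $H\ge0$, since $H$ is concave in $\xi$. So the first task is to obtain this inequality for the nonlinear field.

\begin{lemma}\label{L-loc}
For $z\in\cS$ and a large constant $L$, the $C^2$ function
\[
q_z(x):=\tfrac12\ip{y}{Qy}-L\ip{y}{Ry}^{3/2}
\]
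satisfies $H(x,\nabla q_z(x))\ge0$ in a neighborhood of $z$.
\end{lemma}

\begin{proof}
We have $\nabla q_z=Qy-\omega$, where $\omega:=3L\ip{y}{Ry}^{1/2}Ry$. Since $\ip{My}{Qy}=\frac12|Qy|^2$,
\[
H(x,\nabla q_z)=-\ip{Ay}{\omega}+\ip{e}{Qy}-\ip{e}{\omega}-\tfrac12|\omega|^2 .
\]
The first term equals $\frac32L\ip{y}{Ry}^{1/2}|y|^2$. For large $L$ it exceeds the absolute value of the second by at least $|y|^3$. For this $L$, the last two terms are $O(|y|^4)$.
\end{proof}

Fix $r\in(0,1)$ so small that each ball $B_r(z)$ lies in $\cC_z$ and in the neighborhood of Lemma~\ref{L-loc}. Let $\chi_z\in C_c^\infty(B_r(z))$ take values in $[0,1]$ and equal $1$ on $B_{r/2}(z)$. Our test function is
\begin{equation}\label{test}
f_\sigma:=\sum_{z\in\cS}\chi_z\,\sigma\arctan(q_z/\sigma).
\end{equation}

\begin{proposition}\label{P-effort}
On each cell $\cC_z$ we have
\begin{equation}\label{pointwise}
\cH[f_\sigma]\ge\sigma^2\Lambda_z-C\sigma(\sigma^2+\delta^2).
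\end{equation}
Consequently, every stationary pair satisfies
\begin{equation}\label{effort}
\bar\Lambda\le(1+C\sigma)\,\eps^{2-2\nu}\sG+C\sigma .
\end{equation}
\end{proposition}

\begin{proof}
On $\cC_z\setminus B_r(z)$ we have $\cH[f_\sigma]=0$ and $\delta\ge r$, so \eqref{pointwise} is clear. On $B_r(z)$ we have $\delta=|y|$ and
\[
q=O(\delta^2),\quad \nabla q=O(\delta),\quad \Delta q=2\Lambda_z+O(\delta),\quad
|1-\chi|+|\nabla\chi|+|\Delta\chi|=O(\delta^2).
\]
The function $\varphi(t):=\sigma\arctan(t/\sigma)$ satisfies $|\varphi|\le2\sigma$, $0\le\varphi'\le1$, $\varphi'(0)=1$ and $|\varphi''|\le1/\sigma$. Thus $\theta:=\chi\varphi'(q)$ lies in $[0,1]$, and $1-\theta=O(\delta^2/\sigma)$. Differentiating,
\begin{align*}
\nabla f_\sigma&=\theta\nabla q+\varphi(q)\nabla\chi=\theta\nabla q+O(\sigma\delta^2),\\
\Delta f_\sigma&=\theta\Delta q+\chi\varphi''(q)|\nabla q|^2+2\varphi'(q)\ip{\nabla\chi}{\nabla q}+\varphi(q)\Delta\chi
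=2\Lambda_z+O(\delta+\delta^2/\sigma).
\end{align*}
Since $\theta^2\le\theta$, Lemma~\ref{L-loc} gives $H(x,\theta\nabla q)\ge\theta H(x,\nabla q)\ge0$. Hence $H(x,\nabla f_\sigma)\ge-C\sigma\delta^2$, and
\[
\cH[f_\sigma]\ge\sigma^2\Lambda_z-C(\sigma^2\delta+\sigma\delta^2).
\]
This implies \eqref{pointwise}, because $\sigma\delta\le\sigma^2+\delta^2$. By Lemma~\ref{L-dual} we now have
$\sigma^2\bar\Lambda\le\eps^2\sG+C\sigma(\sigma^2+\sD)$, and \eqref{effort} follows from Proposition~\ref{P-conc}.
\end{proof}

\section{Minimal stochastically stable sets}\label{S4}

\subsection{Two comparison controls}
We use the Foster--Lyapunov criterion in the following form (see \cite{MT}). Let $b$ be a Lipschitz vector field, let $\Phi\in C^2$ and $h\in C^0$ be nonnegative and tend to infinity with $|x|$, and suppose that $\frac{\sigma^2}2\Delta\Phi+\ip{b}{\nabla\Phi}\le a-h$ for a constant $a$. Then $\D X_t=b(X_t)\,\D t+\sigma\,\D W_t$ has an invariant probability measure $\eta$, and $\int h\,\D\eta\le a$.

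\begin{lemma}\label{L-up}\leavevmode
\begin{enumerate}
\item[(a)] If $\nu\ge1$ and $z\in\cS$, then $\beta^\eps_*\le\ell(z)+\eps^{2\nu-2}\Lambda_z+C\sigma^2$.
\item[(b)] If $\nu>0$ and $z\in\cS\rs$, then $\beta^\eps_*\le\ell(z)+C\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\eps v=-Qy-e(y)$. The controlled drift is $Ay$, and under the invariant law $y$ is a centered Gaussian with covariance $\sigma^2\Sigma$. By Taylor's formula, $|\eps v|^2$ is the sum of $|Qy|^2$, a homogeneous cubic polynomial, and $O(|y|^4)$. The cubic has mean zero, so $\eps^2\sG=\sigma^2\Lambda_z+O(\sigma^4)$ by Lemma~\ref{L-Ric}. Also $\int\ell\,\D\eta=\ell(z)+O(\sigma^2)$ by \eqref{Taylor}. Since $\sigma\le\eps$, the claim follows.

(b) Here $A=M$, so $\ip{My}{Ry}=-\frac12|y|^2$. Take $\eps v=(\chi-1)e$, where $\chi$ is a smooth cutoff equal to $1$ near $z$. If its support is small enough, the controlled drift $b=My+\chi e$ satisfies $\ip{b}{Ry}\le-\frac14|y|^2$ everywhere. Fix an integer $k\ge1+1/\nu$ and let $\Phi=\ip{y}{Ry}^k$. By Young's inequality,
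\[
\tfrac{\sigma^2}2\Delta\Phi+\ip{b}{\nabla\Phi}
\le C\sigma^2|y|^{2k-2}-2c|y|^{2k}\le C\sigma^{2k}-c|y|^{2k}.
\]
So there is an invariant law $\eta$ with $\int|y|^{2k}\,\D\eta\le C\sigma^{2k}$, and therefore $\int|y|^2\,\D\eta\le C\sigma^2$. As $v$ vanishes near $z$ and $k\ge2$, we have $|\eps v|^2\le C|y|^{2k}$. Hence $\sG\le C\eps^{-2}\sigma^{2k}\le C\sigma^2$. Stationarity gives $\int b\,\D\eta=0$, so that
\[
\int y\,\D\eta=-M^{-1}\int\chi e\,\D\eta=O(\sigma^2).
\]
By \eqref{Taylor}, $\int\ell\,\D\eta=\ell(z)+O(\sigma^2)$.
\end{proof}

\subsection{The three regimes}
From now on $\sG$, $\sD$, $p_z$, $\bar\ell$ and $\bar\Lambda$ refer to the optimal pair, and $\beta:=\beta^\eps_*$.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Lemma~\ref{L-up}\,(b) gives $\sG\le\beta\le C$, so $\sD\to0$ by Proposition~\ref{P-conc}. Thus $\fS\subset\cS$, and to prove that $\fS$ lies in a subset of $\cS$ it suffices to show that $p_z\to0$ for all $z$ outside that subset.

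Since $\ell$ is nonnegative and Lipschitz, $\ell\ge\ell(z)-C\delta$ on $\cC_z$. Hence $\int\ell\,\D\eta^\eps_*\ge\bar\ell-C\sqrt\sD$, and Proposition~\ref{P-conc} yields
\begin{equation}\label{low1}
\bar\ell+\sG\le\beta+C\bigl(\sigma+\eps\sqrt\sG\bigr).
\end{equation}
By Young's inequality,
\begin{equation}\label{low2}
\bar\ell+\tfrac12\sG\le\beta+C\eps^{\nu\wedge2}.
\end{equation}

\emph{The case $\nu>1$.} The upper bound on $\beta$ is Lemma~\ref{L-up}\,(a) at a point of $\widetilde\cZ$. Together with \eqref{low2} it gives
\[
0\le(\bar\ell-\fJ)+\tfrac12\sG\le\beta-\fJ+C\eps^{\nu\wedge2}
\le\eps^{2\nu-2}\,\widetilde\fJ+C\eps^{\nu\wedge2}.
\]
If $\fJ=\fJ\rs$, then $\cZ$ contains a stable point and $\widetilde\fJ=0$. So this display contains the lower bound on $\beta$ and both bounds on $\sG$. It also shows that $\bar\ell\to\fJ$, which means that $p_z\to0$ off $\cZ$.

Suppose in addition that $\nu<2$. Then $\sG\le C\eps^{2\nu-2}$, so $\eps\sqrt\sG\le C\sigma$, and \eqref{low1} improves the bound to $\sG\le\eps^{2\nu-2}\widetilde\fJ+C\sigma$. By \eqref{effort}, $\bar\Lambda\le\widetilde\fJ+C\eps^{2-\nu}$. On $\cZ$ we have $\Lambda_z\ge\widetilde\fJ$, with equality only on $\widetilde\cZ$. Hence $p_z\to0$ off $\widetilde\cZ$.

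\emph{The case $\nu<1$.} Fix $N$ so large that $\ell(z)+N\Lambda_z>\fJ\rs$ at every unstable equilibrium. Then $\ell(z)+N\Lambda_z\ge\fJ\rs$ on $\cS$, with equality only on $\cZ\rs$. Since $\eps^{2-2\nu}\to0$, \eqref{effort} gives $N\bar\Lambda\le\frac14\sG+C\sigma$ for small $\eps$. By \eqref{low2} and Lemma~\ref{L-up}\,(b),
\[
\fJ\rs\le(\bar\ell+N\bar\Lambda)+\tfrac14\sG\le\beta+C\sigma\le\fJ\rs+C\sigma .
\]
This gives the lower bound on $\beta$, the bound on $\sG$, and $p_z\to0$ off $\cZ\rs$. The upper bound on $\beta$ is Lemma~\ref{L-up}\,(b).

\emph{The case $\nu=1$.} Lemma~\ref{L-up}\,(a) gives $\beta\le\fJ\rc+C\eps^2$. As $\sG$ is bounded, \eqref{effort} and \eqref{low1} yield
\[
\fJ\rc\le\bar\ell+\bar\Lambda\le\bar\ell+\sG+C\eps\le\beta+C\eps\le\fJ\rc+C\eps .
\]
This gives the lower bound on $\beta$, and $p_z\to0$ off $\cZ\rc$.
\end{proof}

\section{The supercritical regime with $\nu\ge2$}\label{S5}

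Shifting the mean of the distribution by $O(\eps^2)$ can lower the cost by an amount of order $\eps^2$. For $\nu\ge2$ this competes with, or dominates, the term $\eps^{2\nu-2}\Lambda_z$. The shift is visible in the linear examples of \cite[Section~1.4]{ABB}. To account for it, we add a constant to the feedback and a linear term to the test function.

\begin{proof}[Proof of Theorem~\ref{T-two}]
For the upper bound, fix $z\in\cS$ and let $\mu:=-(M\T M)^{-1}\nabla\ell(z)$. Then $\frac12|M\mu|^2=\Gamma_z$ and $\ip{\nabla\ell(z)}{\mu}=-2\Gamma_z$. Use the feedback whose controlled drift is $A(y-\eps^2\mu)$. Under its invariant law, $y=\eps^2\mu+\sigma Z$ with $Z$ a centered Gaussian of covariance $\Sigma$, and
\[
\eps v=-\eps^2M\mu-\sigma QZ-e(y).
\]
Since $\sigma\le\eps^2$, the term $e(y)$ is $O(\eps^4)$ in $L^2$. By \eqref{Taylor} the cost is $\ell(z)-\eps^2\Gamma_z+\eps^{2\nu-2}\Lambda_z+O(\eps^4)$. Therefore
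\begin{equation}\label{two-up}
\beta\le\fJ+\eps^2\min_{z\in\cZ}\,(\iota\Lambda_z-\Gamma_z)+o(\eps^2).
\end{equation}

For the lower bound, put $E:=M-\iota Q$. By \eqref{Ric}, $E\T E=M\T M$. Hence $\zeta_z:=-(E\T)^{-1}\nabla\ell(z)$ satisfies $\frac12|\zeta_z|^2=\Gamma_z$. Let $g:=\sum_z\chi_z\ip{\zeta_z}{x-z}$. We claim that on $\cC_z$
\begin{equation}\label{lin}
\ell+\ip{m-\iota\nabla f_\sigma}{\nabla g}\ge\ell(z)-C\eps^{-1}\delta^2 .
\end{equation}
Outside $B_{r/2}(z)$ this holds because $\ell\ge0$ and $\nabla f_\sigma$ is bounded uniformly in $\eps$. On $B_{r/2}(z)$ we have $\nabla f_\sigma=\theta\nabla q$, with $1-\theta\le\sqrt{1-\theta}=O(\delta/\sqrt\sigma)$. Since $\sqrt\sigma=\eps$ when $\iota=1$, it follows that $m-\iota\nabla f_\sigma=Ey+O(\eps^{-1}\delta^2)$ there. Now \eqref{lin} follows from \eqref{Taylor} and $\ip{Ey}{\zeta_z}=-\ip{\nabla\ell(z)}{y}$.

By \eqref{pointwise} and \eqref{lin}, on $\cC_z$ we have
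\begin{align*}
\ell+\eps^{-2}\cH[\iota f_\sigma+\eps^2g]
&=\iota\eps^{-2}\cH[f_\sigma]+\ell+\ip{m-\iota\nabla f_\sigma}{\nabla g}
+\tfrac{\sigma^2}2\Delta g-\tfrac{\eps^2}2|\nabla g|^2\\
&\ge\ell(z)+\eps^2(\iota\Lambda_z-\Gamma_z)-C(\eps^4+\eps^{-1}\delta^2).
\end{align*}
Theorem~\ref{T-main}\,(i) and Proposition~\ref{P-conc} give $\sD\le C\eps^4$. Integrating and using Lemma~\ref{L-dual}, we obtain
\[
\beta\ge\fJ+\eps^2\sum_{z\in\cS}p_z(\iota\Lambda_z-\Gamma_z)-C\eps^3 .
\]
Since $p_z\to0$ off $\cZ$, comparison with \eqref{two-up} proves both assertions.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{P-conc} and the bounds on the effort give $\sD\le C\eps^{2(\nu\wedge2)}$ for every $\nu>0$, which is the second moment estimate in \cite[Theorem~1.12]{ABB}. The other bounds in that theorem, and the Gaussian limit of \cite[Theorem~1.13]{ABB}, are not needed for selection and are not reproved here.

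Transversality was used only to rank the equilibria so that the rank drops along each nonconstant connecting orbit. The proofs therefore remain valid if Hypothesis~\ref{H}\,(2) is replaced by the absence of homoclinic orbits and heteroclinic cycles.

\appendix
\section{Proof of Lemma~\ref{L-Ric}}\label{App}

Choose an orthonormal basis whose first vectors span the stable subspace of $M$. In this basis
\[
M=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},
\]
where $M_1$ and $-M_2$ are Hurwitz and $\trace M_2=\Lambda_z$. Either block may be absent. The matrix $S:=\int_0^\infty \mathrm e^{-tM_2}\mathrm e^{-tM_2\T}\,\D t$ is positive definite and solves $M_2S+SM_2\T=I$. Put $Q:=\operatorname{diag}(0,S^{-1})$. Multiplying the equation for $S$ by $S^{-1}$ on both sides gives $M\T Q+QM=Q^2$. Multiplying only on the right gives
\[
M_2-S^{-1}=-SM_2\T S^{-1}.
\]
This shows that $A$ is Hurwitz and, on taking traces, that $\trace Q=2\Lambda_z$.

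Next, $A\T Q+QA=-Q^2$, so that
\[
\trace(Q\Sigma Q)=-\trace\bigl(Q(A\Sigma+\Sigma A\T)\bigr)=\trace Q .
\]
Finally, $M\T R+RM=-I+QR+RQ$, and hence $P=Q-tR$ satisfies
\[
M\T P+PM=P^2+tI-t^2R^2 .
\]
The right-hand side is positive definite for small $t>0$. \qed

\begin{thebibliography}{99}

\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton--Jacobi equation, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{5} (2005), 513--528.

\bibitem{ABB} A. Arapostathis, A. Biswas and V. S. Borkar, Controlled equilibrium selection in stochastically perturbed dynamics, \emph{Ann. Probab.} \textbf{46} (2018), 2749--2799. Statements and numbering are quoted from arXiv:1504.04889.

\bibitem{Bernard} P. Bernard, Smooth critical sub-solutions of the Hamilton--Jacobi equation, \emph{Math. Res. Lett.} \textbf{14} (2007), 503--511.

\bibitem{Conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

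\bibitem{DM} G. Di Ges\`u and M. Mariani, Full metastable asymptotic of the Fisher information, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 3048--3072.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{72} (1975), 780--783.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998.

\bibitem{HK} D. Holcman and I. Kupka, Singular perturbation for the first eigenfunction and blow up analysis, arXiv:math-ph/0412088.

\bibitem{K80} Y. Kifer, Stochastic stability of the topological pressure, \emph{J. Analyse Math.} \textbf{38} (1980), 255--286.

\bibitem{K90} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, \emph{Israel J. Math.} \textbf{70} (1990), 1--47.

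\bibitem{Kor} M. Koresski, Vanishing-noise asymptotics for Donsker--Varadhan rate functions on the circle, arXiv:2609.30113.

\bibitem{LLZ} S. Liu, Y. Lou and M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.

\bibitem{Meyer} K. R. Meyer, Energy functions for Morse Smale systems, \emph{Amer. J. Math.} \textbf{90} (1968), 1031--1040.

\bibitem{MT} S. P. Meyn and R. L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, \emph{Adv. in Appl. Probab.} \textbf{25} (1993), 518--548.

\bibitem{PR} A. Piatnitski and V. Rybalko, On the first eigenpair of singularly perturbed operators with oscillating coefficients, \emph{Comm. Partial Differential Equations} \textbf{41} (2016), 1--31.

\bibitem{Smale} S. Smale, On gradient dynamical systems, \emph{Ann. of Math.} (2) \textbf{74} (1961), 199--206.

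\bibitem{Willems} J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, \emph{IEEE Trans. Automat. Control} \textbf{16} (1971), 621--634.

\end{thebibliography}

\end{document}
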